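\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\un}{{\underline\nu}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tdiff}{\widetilde{\mathit{diff}}}
\newcommand{\virgl}{Vir\,\widetilde{\ltimes}\,\widehat{gl(N)}}

\title{A short proof of Larsson's realization of\\
extended diffeomorphism algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larsson showed that a representation of the Virasoro and affine $gl(N)$
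algebras gives rise to a representation of a four-parameter abelian
extension of the vector fields in $N$ dimensions. We give a short
elementary proof. The normal ordering anomaly is obtained from one sum of
squares, and the coefficients of all cocycles are read off by expanding one
skew bilinear form. The version for gauge algebras follows as well.
\end{abstract}

\section{Introduction}

The vector fields on $N$-dimensional spacetime form a Lie algebra
$\mathit{diff}(N)$. Eswara Rao and Moody \cite{ERM94} discovered that a
non-central extension of it acts on a Fock space. Larsson
\cite[Theorem 3.1]{Lar99} coupled their construction to Virasoro and
$gl(N)$ currents and determined the extension, which is a combination of
seven cocycles. His proof first checks the classical brackets. It then
expands the normal ordered commutator into eight terms, reorders them,
computes the regular part again, and evaluates the rest with three
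identities for products of split delta functions.

In the present paper the theorem is proved more directly, for all values of
the parameters and with all seven coefficients. Normal ordering changes a
single term $u\,\pd/\pd q$ by either $0$ or $\pd u/\pd q$, so Leibniz' rule
gives the commutator in two lines. The anomaly is then a sum over an
interval of frequencies, and when these are measured from the midpoint only
a sum of squares has to be evaluated. Finally, all seven cocycles can be
written in terms of the Kac-Moody form $\int\tr\dot FG$, so their
coefficients follow from bilinearity. No result from the literature is
needed.

The superalgebra version \cite{Lar97} repeats the original calculation. In
\cite{Lar00} the realization is recovered by gauge fixing from that of a
larger algebra, whose construction uses the same delta function identities.
The vertex algebra treatments \cite{BBS02,Bil02,Bil06} concern the
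extensions by one-forms, which involve only the first two cocycles.

Several ingredients below are borrowed. The variation $\tilde\xi$ is the
characteristic of a vector field \cite{Olv86}, and both it and the identity
$\tilde\xi^0=0$ are used in \cite{Lar99}. The anomaly, which is Wick's
double contraction, is the trace cocycle of \cite{KP81} evaluated on two
Jacobians. Kac and Radul \cite{KR93} write this cocycle as a sum over an
interval, and Kapranov and Vasserot \cite{KV06} relate the corresponding
determinantal anomaly of loop space to chiral differential operators. The
theorem is Larsson's, and only the shorter derivation is claimed here.

\section{Extension}

Spacetime has coordinates $x^\mu$, $\mu=0,\dots,N-1$, where $x^0$ has
period $2\pi$. The indices $j,l=1,\dots,N-1$ are spatial, and repeated
tensor indices are summed. Fix a unital algebra $\cA$ of smooth functions
of the spatial coordinates that is closed under differentiation. A
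\emph{spacetime function} is a Fourier polynomial in $x^0$ with
coefficients in $\cA$. Taking polynomials for $\cA$ gives the modules of
\cite{Lar99}, and taking Fourier polynomials gives the torus of
\cite{ERM94}.

We recall the definition of $\tdiff(N;c_1,c_2,c_3,c_4)$ from \cite{Lar99}.
Write $\un=\nu_1..\nu_n$. The generators are $\cL_\xi$, $S_n^\un(h_\un)$
and $R_n^{\rho|\un}(h_{\rho|\un})$. They are linear in the vector field
$\xi=\xi^\mu\pd_\mu$ and in the covariant tensor field $h$, and symmetric
in the upper indices $\un$. The $S$'s and $R$'s all commute with each
other. With $\ell_\xi$ the ordinary Lie derivative of tensor fields,
\begin{align}
[\cL_\xi,S_n^\un(h_\un)]
 &=S_n^\un((\ell_\xi h)_\un)
   -(n-1)S_{n+1}^{\mu\un}(\pd_\mu\xi^0\,h_\un),\label{LS}\\
[\cL_\xi,R_n^{\rho|\un}(h_{\rho|\un})]
 &=R_n^{\rho|\un}((\ell_\xi h)_{\rho|\un})
   -R_{n+1}^{\rho|\mu\un}\big((n+1)\pd_\mu\xi^0\,h_{\rho|\un}
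      +\pd_\rho\xi^0\,h_{\mu|\un}\big)\notag\\
 &\quad+S_{n+2}^{\rho\sigma\un}(\pd_\rho\pd_\sigma\xi^\mu\,h_{\mu|\un})
   -S_{n+3}^{\rho\sigma\mu\un}(\pd_\rho\pd_\sigma\xi^0\,h_{\mu|\un}).
   \label{LR}
\end{align}
The linear relations are
\begin{equation}\label{lin}
\begin{gathered}
S_{n+1}^{0\un}=S_n^\un,\qquad R_{n+1}^{\rho|0\un}=R_n^{\rho|\un},\qquad
R_n^{0|\un}=0,\\
S_0(h)=\frac1{2\pi i}\int dt\,h(t)\qquad\text{for }h=h(x^0),\\
S_{n+1}^{\mu\un}(\pd_\mu h_\un)
 +\sum_{s=1}^nR_{n-1}^{\nu_s|\nu_1..\check\nu_s..\nu_n}(h_\un)=0
 \qquad\text{for $h$ symmetric, $n\ge0$,}
\end{gathered}
\end{equation}
where the check marks an omitted index. The last bracket is
\begin{equation}\label{LL}
[\cL_\xi,\cL_\eta]=\cL_{[\xi,\eta]}
 +c_1C_1+c_2C_2+c_3C_3+c_4C_4+a_1A_1+a_2A_2+a_3A_3,
\end{equation}
where
\begin{align*}
C_1&=S_1^\rho(\pd_\rho\pd_\nu\xi^\mu\,\pd_\mu\eta^\nu),\\
C_2&=S_1^\rho(\pd_\rho\pd_\mu\xi^\mu\,\pd_\nu\eta^\nu),\\
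C_3&=R_1^{\mu|\nu}(\pd_\mu\xi^0\,\pd_\nu\eta^0)
     +S_3^{\mu\nu\rho}(\pd_\rho\pd_\mu\xi^0\,\pd_\nu\eta^0),\\
C_4&=\tfrac12S_2^{\rho\sigma}(\pd_\rho\eta^0\,\pd_\sigma\pd_\mu\xi^\mu)
     -(\xi\leftrightarrow\eta),\\
A_1&=\big(S_2^{\rho\sigma}(\pd_\rho\pd_\sigma\xi^\mu\,\pd_\mu\eta^0)
     -S_3^{\rho\sigma\mu}(\pd_\rho\pd_\sigma\xi^0\,\pd_\mu\eta^0)\big)
     -(\xi\leftrightarrow\eta),\\
A_2&=-S_1^\rho(\pd_\rho\xi^0\,\eta^0),\\
A_3&=S_1^\rho(\pd_\rho\eta^0\,\pd_\mu\xi^\mu)-(\xi\leftrightarrow\eta).
\end{align*}
Larsson leaves $a_1,a_2,a_3$ out of the name of the algebra because they
multiply coboundaries. We shall determine them along with the others.

\section{Realization}

The Heisenberg relation $[p_j(s),q^l(t)]=\delta_j^l\delta(s-t)$,
$s,t\in S^1$, is satisfied by\footnote{Formula (3.2) of \cite{Lar99} has
$e^{int}$, but the appendix of that paper computes with $e^{-int}$, as does
\cite{Lar00}. The latter sign is the one that gives positive energy.}
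\[
q^j(t)=\sum_nq^j_ne^{-int},\qquad
p_j(t)=\frac1{2\pi}\sum_np_{j,n}e^{-int},\qquad
[p_{j,-m},q^l_n]=\delta_j^l\delta_{mn},
\]
with all other brackets zero. The Fock module is
\[
\cF=\cA\otimes\mathbb C[\,q^j_n,\ p_{j,n}:n>0\,].
\]
Here $\cA$ consists of functions of the zero modes $q^j_0$, while
$p_{j,-n}=\pd/\pd q^j_n$ for $n\ge0$ and $q^j_{-n}=-\pd/\pd p_{j,n}$ for
$n>0$. It is graded by energy, $\cF=\bigoplus_{E\ge0}\cF_E$, a mode with
subscript $n$ having energy $n$. Put $q^0(t)=t$.

A \emph{local function} $F(t)=\sum_nF_ne^{-int}$ is a polynomial in
$\dot q(t),\ddot q(t),\dots$ whose coefficients are spacetime functions
evaluated at $q(t)$. Taylor expansion about the zero modes writes $F_n$ as
a series of monomials in the $q^j_m$, $m\ne0$, whose subscripts add up to
within a fixed distance of $n$. Such a monomial kills $\cF_E$ if its
negative subscripts add up to less than $-E$. Hence only finitely many
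monomials act on a given vector, and none if $n\ll0$. The $F_n$ are
therefore commuting operators on $\cF$, and they obey the usual product and
chain rules. If $u$ is a product of such operators, $\no{u\,p_{j,n}}$ means
$u\,p_{j,n}$ for $n\le0$ and $p_{j,n}u$ for $n>0$.

Let $\cM$ be a module for the algebra $\virgl$ with brackets
\begin{align}
[L(s),L(t)]&=(L(s)+L(t))\dot\delta(s-t)
 +\frac c{24\pi i}\big(\dddot\delta(s-t)+\dot\delta(s-t)\big),\notag\\
[L(s),T^\mu_\nu(t)]&=T^\mu_\nu(s)\dot\delta(s-t)
 +\frac{k_0}{4\pi i}\delta^\mu_\nu\ddot\delta(s-t),\label{Virgl}\\
[T^\mu_\nu(s),T^\sigma_\tau(t)]
 &=\big(\delta^\sigma_\nu T^\mu_\tau(s)
   -\delta^\mu_\tau T^\sigma_\nu(s)\big)\delta(s-t)
  -\frac{k_1\delta^\mu_\tau\delta^\sigma_\nu
   +k_2\delta^\mu_\nu\delta^\sigma_\tau}{2\pi i}\dot\delta(s-t).\notag
\end{align}
We take $\cM$ to be \emph{restricted}: every vector is killed by the
coefficients of $e^{-int}$ in $L(t)$ and $T^\mu_\nu(t)$ for $n\ll0$. This
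makes the integrals below finite sums on each vector of $\cF\otimes\cM$.
For other modules the theorem holds on a completion of this space,
described at the end of the appendix.

\begin{theorem}[Larsson]\label{main}
The operators
\begin{align*}
\cL_\xi&=\int dt\,\Big(\no{\big(\xi^j(q)-\xi^0(q)\dot q^j\big)p_j}
   +\xi^0(q)L+\pd_\nu\xi^\mu(q)T^\nu_\mu\Big),\\
S_n^\un(h_\un)&=\frac1{2\pi i}\int dt\,
   \dot q^{\nu_1}\cdots\dot q^{\nu_n}h_\un(q),\\
R_n^{\rho|\un}(h_{\rho|\un})&=\frac1{2\pi i}\int dt\,
   \ddot q^\rho\dot q^{\nu_1}\cdots\dot q^{\nu_n}h_{\rho|\un}(q)
\end{align*}
satisfy all the defining relations of $\tdiff(N;c_1,c_2,c_3,c_4)$, with
\begin{gather*}
c_1=1+k_1,\qquad c_2=k_2,\qquad c_3=-2+\frac{c+2N-2}{12},\qquad
c_4=1+k_0,\\
a_1=-1,\qquad a_2=\frac{c+2N-2}{12},\qquad a_3=\frac i2.
\end{gather*}
\end{theorem}

The appendix contains the proof. The operator $\cL_{-i\pd_0}$ is the energy
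of $\cF$ plus $-i\int dt\,L(t)$, so a lowest-energy module $\cM$ gives a
lowest-energy module $\cF\otimes\cM$.

\section{Gauge algebras}

The gauge algebra brackets stated in \cite[Section 4]{Lar99} need no normal
ordering. Let $\mathfrak g$ be a finite-dimensional Lie algebra with
structure constants $if^{ab}{}_c$ and invariant metric $\delta^{ab}$.
Suppose that $\cM$ also carries restricted currents $J^a(t)$ with
\begin{align*}
[J^a(s),J^b(t)]&=if^{ab}{}_cJ^c(s)\delta(s-t)
  +\frac k{2\pi i}\delta^{ab}\dot\delta(s-t),\\
[L(s),J^a(t)]&=J^a(s)\dot\delta(s-t)
  +\frac{\gamma^a}{2\pi i}\ddot\delta(s-t),\\
[T^\mu_\nu(s),J^a(t)]&=\frac{\gamma'^a}{2\pi i}\delta^\mu_\nu\dot\delta(s-t).
\end{align*}
For a $\mathfrak g$-valued spacetime function $\Phi$, the operator
$\cJ_\Phi=\int dt\,\Phi_a(q)J^a$ commutes with every $S$ and $R$, and
\begin{align*}
[\cJ_\Phi,\cJ_\Psi]&=\cJ_{[\Phi,\Psi]}
  -k\delta^{ab}S_1^\rho(\pd_\rho\Phi_a\,\Psi_b),\\
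[\cL_\xi,\cJ_\Phi]&=\cJ_{\xi^\mu\pd_\mu\Phi}
  -\gamma^aS_2^{\mu\nu}(\pd_\mu\xi^0\,\pd_\nu\Phi_a)
  -\gamma'^aS_1^\rho(\pd_\rho\pd_\mu\xi^\mu\,\Phi_a).
\end{align*}
Both formulas come from integrating the delta functions by parts. In the
second, the coefficient of $J^a$ is $[\cL_\xi,\Phi_a(q)]+\xi^0\dot\Phi_a$,
which equals $\xi^\mu\pd_\mu\Phi_a$ by \eqref{chain} below.

\appendix
\section{Proof of Theorem \ref{main}}

Spacetime functions are evaluated at $q(t)$ throughout, and a dot means
$d/dt$. For square matrices $F,G$ of local functions, including scalars,
put
\begin{equation}\label{form}
\av F=\frac1{2\pi i}\int dt\,F,\qquad
\{F,G\}=\av{\tr\dot FG}=\sum_rr\tr F_{-r}G_r.
\end{equation}
This form is skew, and $\{\dot F,G\}+\{F,\dot G\}=0$. To the vector field
$\xi$ we attach
\[
f=\xi^0,\qquad \tilde\xi^\mu=\xi^\mu-f\dot q^\mu,\qquad
X=(\pd_\nu\xi^\mu),\qquad
\tilde X=(\pd_l\xi^j-\dot q^j\pd_l\xi^0).
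\]
The matrices have sizes $N$ and $N-1$, and upper indices label rows. The
same objects for $\eta$ are called $g,\tilde\eta,Y,\tilde Y$.

\begin{lemma}\label{dict}
We have $\tr\tilde X=\tr X-\dot f$, and the cocycles are realized as
\begin{gather*}
C_1=\{X,Y\},\quad C_2=\{\tr X,\tr Y\},\quad C_3=\{\dot f,\dot g\},\quad
A_2=-\{f,g\},\\
2C_4=\{\tr X,\dot g\}+\{\dot f,\tr Y\},\qquad
A_3=-\{\tr X,g\}-\{f,\tr Y\},\\
A_1=C_1-C_3-\{\tilde X,\tilde Y\}.
\end{gather*}
\end{lemma}

\begin{proof}
The first two lines restate the definitions, because
\begin{equation}\label{dots}
\dot h=\dot q^\rho\pd_\rho h,\qquad
\ddot h=\ddot q^\rho\pd_\rho h+\dot q^\rho\dot q^\sigma\pd_\rho\pd_\sigma h.
\end{equation}
Let $X'=(\dot q^\mu\pd_\nu\xi^0)$ and $Y'=(\dot q^\mu\pd_\nu\eta^0)$. Row
$0$ of $X-X'$ vanishes and its spatial block is $\tilde X$. This gives
$\tr\tilde X$, and also $\{\tilde X,\tilde Y\}=\{X-X',Y-Y'\}$. Now
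$\{X,Y'\}-\{Y,X'\}$ is the $S_2$ part of $A_1$, and by \eqref{dots}
\begin{align*}
\{X',Y'\}&=\av{\dot f\,\ddot q^\mu\pd_\mu\eta^0
  +\dot g\,\dot q^\rho\dot q^\sigma\pd_\rho\pd_\sigma\xi^0}\\
&=-C_3+\av{\dot q^\rho\dot q^\sigma
  (\dot g\,\pd_\rho\pd_\sigma\xi^0-\dot f\,\pd_\rho\pd_\sigma\eta^0)}.
\end{align*}
The last term is minus the $S_3$ part of $A_1$. Hence
$\{\tilde X,\tilde Y\}=C_1-C_3-A_1$.
\end{proof}

Write $\cL_\xi=V_\xi+K(f,X)$, where
\[
V_\xi=\sum_m\no{\tilde\xi^j_m\,p_{j,-m}},\qquad
K(f,X)=\int dt\,(fL+X^\mu_\nu T^\nu_\mu).
\]
On local functions, $\delta_\xi=[\cL_\xi,\cdot\,]=[V_\xi,\cdot\,]$ is the
derivation that commutes with $d/dt$ and sends $q^\mu$ to $\tilde\xi^\mu$
(note that $\tilde\xi^0=0$). So for a spacetime function $h$,
\begin{equation}\label{chain}
\delta_\xi h+f\dot h=\xi^\mu\pd_\mu h\equiv\xi(h).
\end{equation}
In particular,
\[
\delta_\xi\tilde\eta^\mu=\xi(\eta^\mu)-\xi(\eta^0)\dot q^\mu
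 -\Big(f\dot\eta^\mu+g\dot\xi^\mu-\frac d{dt}(fg\dot q^\mu)\Big).
\]
The last parenthesis is symmetric in $\xi$ and $\eta$, so
\begin{equation}\label{class}
\delta_\xi\tilde\eta-\delta_\eta\tilde\xi=\widetilde{[\xi,\eta]}.
\end{equation}

Local functions commute with each other and with $L$ and $T$. We may
therefore use them as test functions in \eqref{Virgl}, which becomes
\begin{gather}
[K(f,X),K(g,Y)]=K\big(f\dot g-g\dot f,\ f\dot Y-g\dot X+YX-XY\big)
 +\omega_\cM,\notag\\
\omega_\cM=\frac c{12}(C_3+A_2)+k_0C_4+k_1C_1+k_2C_2.\label{omM}
\end{gather}
The cross terms between $V$ and $K$ add
$K(\delta_\xi g-\delta_\eta f,\ \delta_\xi Y-\delta_\eta X)$. By
\eqref{chain}, the two arguments of $K$ then become $\xi(g)-\eta(f)$ and
$\xi(Y)-\eta(X)+YX-XY$. These are the time component and the Jacobian of
$[\xi,\eta]$. Thus
\begin{equation}\label{total}
[\cL_\xi,\cL_\eta]=\cL_{[\xi,\eta]}+\omega_\cM+\omega_\cF,\qquad
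\omega_\cF\equiv[V_\xi,V_\eta]-V_{[\xi,\eta]}.
\end{equation}

\begin{lemma}\label{anom}
Let $\varphi=\frac12(\dot f-if)$ and $\psi=\frac12(\dot g-ig)$, and let
$\hat X=\tilde X+\varphi\mathbf 1$ and $\hat Y=\tilde Y+\psi\mathbf 1$. Then
\[
\omega_\cF=\{\hat X,\hat Y\}-\frac{N-1}{12}(C_3+A_2).
\]
\end{lemma}

\begin{proof}
Take one term from each of $V_\xi$ and $V_\eta$, and abbreviate
$u=\tilde\xi^j_m$, $p=p_{j,-m}$, $\pd=\pd/\pd q^j_m$ and
$w=\tilde\eta^l_n$, $p'=p_{l,-n}$, $\pd'=\pd/\pd q^l_n$. Then
$\no{up}=up+\eps_m\pd u$, where $\eps_m=1$ for $m<0$ and $\eps_m=0$
otherwise. By Leibniz' rule,
\begin{align*}
[\,\no{up}\,,\,\no{wp'}\,]
&=u(\pd w)p'-w(\pd'u)p+\eps_nu\,\pd\pd'w-\eps_mw\,\pd\pd'u\\
&=\no{u(\pd w)p'}-\no{w(\pd'u)p}+(\eps_m-\eps_n)(\pd'u)(\pd w).
\end{align*}
Sum over $j,l,m,n$. The first two terms give $V_{[\xi,\eta]}$ by
\eqref{class}, so the third gives $\omega_\cF$.

Put $r=n-m$ and $z=(m+n+1)/2$. Since $\varphi_{-r}=\frac i2(r-1)f_{-r}$ and
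$\psi_r=-\frac i2(r+1)g_r$, the matrices with entries $\pd'u$ and $\pd w$
are
\[
\tilde X_{-r}+inf_{-r}\mathbf 1=\hat X_{-r}+izf_{-r}\mathbf 1,\qquad
\tilde Y_r+img_r\mathbf 1=\hat Y_r+izg_r\mathbf 1.
\]
For fixed $r$, the factor $\eps_m-\eps_n$ equals the sign of $r$ at the
$|r|$ points $z=-\frac{|r|-1}2,\dots,\frac{|r|-1}2$, and vanishes
elsewhere. Its sums against $1$, $z$ and $z^2$ are therefore $r$, $0$ and
$(r^3-r)/12$. Hence
\[
\omega_\cF=\sum_r\Big(r\tr\hat X_{-r}\hat Y_r
  -\frac{N-1}{12}(r^3-r)f_{-r}g_r\Big),
\]
which is the claim, by \eqref{form} and Lemma \ref{dict}.
\end{proof}

By bilinearity and Lemma \ref{dict}, $\{\hat X,\hat Y\}$ is the sum of
\begin{align*}
\{\tilde X,\tilde Y\}&=C_1-C_3-A_1,\\
\{\tr X-\dot f,\psi\}+\{\varphi,\tr Y-\dot g\}&=C_4+\tfrac i2A_3-C_3,\\
(N-1)\{\varphi,\psi\}&=\tfrac{N-1}4(C_3+A_2).
\end{align*}
Consequently
\[
\omega_\cF=C_1-2C_3+C_4-A_1+\frac i2A_3+\frac{N-1}6(C_3+A_2).
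\]
Inserting this and \eqref{omM} into \eqref{total} gives \eqref{LL} with the
stated coefficients.

The double sums rearranged above have finitely many non-zero terms on each
vector. This is clear for a product of two sums that have this property.
Apart from numerical factors, the other terms are of two kinds. A term
$F_{-r}G_r$ acts only for bounded $|r|$, and finitely many occur for each
$r$. A term $F_mG_nZ_{-m-n}$, with $Z$ one of $p,L,T$ and normal ordered if
$Z=p$, acts only if all three subscripts exceed a bound depending on the
vector. Since they add up to zero, finitely many choices remain.

We turn to the relations for $S$ and $R$. These operators commute because
local functions do, and \eqref{lin} follows from $q^0=t$ and
$\av{\dot F}=0$. For the brackets, use the derivation
$D=\delta_\xi+f\,d/dt$. It satisfies
$[\cL_\xi,\av F]=\av{DF+\dot fF}$ and
\[
Dh=\xi(h),\qquad D\dot q^\nu=\dot\xi^\nu-\dot f\dot q^\nu,\qquad
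D\ddot q^\rho=\ddot\xi^\rho-2\dot f\ddot q^\rho-\ddot f\dot q^\rho.
\]
Let $F$ be the integrand of $S_n$ or $R_n$, and expand by \eqref{dots}. The
terms $\xi(h)$, $\dot\xi^\nu$ and $\ddot q^\sigma\pd_\sigma\xi^\rho$ make
up $\ell_\xi h$. The multiples of $\dot fF$ have total coefficient $1-n$
for $S_n$, which proves \eqref{LS}, and $-1-n$ for $R_n$. In the case of
$R_n$ there remain the second-derivative part of $\ddot\xi^\rho$ and the
two parts of $-\ddot f\dot q^\rho$. They give the three terms containing
$h_{\mu|\un}$ in \eqref{LR}. This proves the theorem.\qed

\medskip
\noindent\textbf{Remark.} If $\cM$ is not restricted, $K(f,X)$ can produce
infinite sums, and $\cF\otimes\cM$ has to be enlarged. Let $\cH$ consist of
those $v\in\prod_E(\cF_E\otimes\cM)$ such that, for each local function
$F$, $F_nv=0$ for $n\ll0$. It contains $\cF\otimes\cM$. The operators $F_n$
and $V_\xi$ shift $E$ by bounded amounts, so they and the identities among
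them extend to the product. On $\cH$, the sums involving $L$ and $T$ are
finite in each degree $E$, because the subscripts of the local functions
are bounded below, and large subscripts give large $E$. Finally, $\cH$ is
invariant since $[K,F_n]=0$ and $[V_\xi,F_n]=(\delta_\xi F)_n$. The same
proof therefore gives the theorem on $\cH$ for every module $\cM$.

\end{document}
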